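\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Dk}{\Delta_\kappa}
\newcommand{\tn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\DeclareMathOperator{\osc}{osc}

\title[A short proof of Dunkl maximal regularity in BMO]
{A short proof of maximal regularity for the Dunkl heat equation in BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B35; Secondary 35K15, 47D06}
\keywords{Dunkl heat equation, maximal regularity, bounded mean oscillation, analytic semigroups}

\begin{document}

\begin{abstract}
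We give a short proof of the theorem of Huo, Lee, Wen and Wu on existence,
uniqueness and global-in-time maximal regularity for the Dunkl heat equation
in BMO. At each scale, the external force is the sum of a function with bounded
local mean squares and a function with bounded second derivatives. Both parts
are estimated in one weighted Hilbert space, on which the heat semigroup is
analytic. The argument needs no Euclidean decay of the heat kernel, no comparison
of averages over distant balls, and no truncation of the Duhamel integral.
\end{abstract}
\maketitle

\section{Introduction and main result}\label{sec:1}

The classical heat equation $\partial_tu-\Delta u=f$, $u(\cdot,0)=0$, has maximal
regularity in $L^2(\R_+;L^2(\R^N))$: the norms of $\partial_tu$ and $\Delta u$ are
controlled by that of $f$. De Simon \cite{dS} proved this for every bounded analytic
semigroup on a Hilbert space. Ogawa and Shimizu \cite{OS} obtained a version in BMO,
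in which the oscillation on a ball of radius $r$ is integrated over $0<t<r^2$.
Duong, Li, Wu and Yan \cite{DLWY} extended the integration to all $t>0$.
Their result was recently carried over to the Dunkl Laplacian by Huo, Lee, Wen
and Wu \cite{HLWW}. The purpose of this note is to simplify the proof of that theorem.

Fix a reduced root system $R\subset\R^N$ with positive subsystem $R_+$, reflections
$\sigma_\alpha$ and reflection group $G$, and a $G$-invariant function
$\kappa:R\to[0,\infty)$. Put $n_\alpha=\alpha/|\alpha|$. The Dunkl measure and the
Dunkl Laplacian are
$d\mu(x)=\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2\kappa(\alpha)}dx$ and
\begin{equation}\label{e:lap}
 \Dk g(x)=\Delta g(x)+2\sum_{\alpha\in R_+}\kappa(\alpha)
 \left(\frac{\partial_{n_\alpha}g(x)}{\langle n_\alpha,x\rangle}
 -\frac{g(x)-g(\sigma_\alpha x)}{2\langle n_\alpha,x\rangle^2}\right).
\end{equation}
We write $P_t=e^{t\Dk}$ and $f(t)=f(\cdot,t)$. All balls are Euclidean, and $f_B(t)$
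is the $\mu$-average of $f(t)$ over the ball $B$. Set
$$
 \osc_Bf=\left(\frac1{\mu(B)}\int_0^\infty\!\!\int_B|f(x,t)-f_B(t)|^2\,d\mu(x)\,dt\right)^{1/2},
 \qquad \|f\|_*=\sup_B\osc_Bf.
$$
The space $\mathbb L^2(\R_+;\mathrm{BMO}(\mu))$ consists of the functions
$f\in L^1_{\mathrm{loc}}(\R^N\times(0,\infty),d\mu\,dt)$ with $\|f\|_*<\infty$.
By a weak solution of
\begin{equation}\label{e:pde}
 \partial_tu-\Dk u=f,\qquad u(0)=0,
\end{equation}
we mean a function $u$ such that
$\iint u\,(-\partial_t\psi-\Dk\psi)\,d\mu\,dt=\iint f\psi\,d\mu\,dt$
for all $\psi\in C_c^\infty(\R^N\times[0,\infty))$. The derivatives $\partial_tu$ and
$\Dk u$ are distributions on $\R^N\times(0,\infty)$, identified with functions
by means of $d\mu\,dt$.

\begin{theorem}[{\cite[Theorem~1.1]{HLWW}}]\label{t:main}
Suppose that $f\in L^1_{\mathrm{loc}}(\R^N\times[0,\infty),d\mu\,dt)$ and
$\|f\|_*<\infty$. Then \eqref{e:pde} has exactly one weak solution with
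\begin{equation}\label{e:class}
 u\in C([0,\infty);L^2_{\mathrm{loc}}(\mu)),\qquad
 \Dk u\in\mathbb L^2(\R_+;\mathrm{BMO}(\mu)).
\end{equation}
It is given by $u(t)=\int_0^tP_{t-s}f(s)\,ds$, and, with $C$ independent of $f$,
\begin{equation}\label{e:mr}
 \|\partial_tu\|_*+\|\Dk u\|_*\leq C\|f\|_*.
\end{equation}
\end{theorem}

The difficulty is that $f$ need not be $G$-invariant, while the heat kernel has
Gaussian decay only in the orbit distance
$$
 d(x,y)=\min_{\sigma\in G}|x-\sigma y|.
$$
There are two proofs of the estimate in \cite{HLWW}: one by operator-valued singular
integrals, and a more direct one in Appendix~A. Both subtract from $f$ its average
over a dilate of $B$. This average can differ from the average over a reflected ball
$\sigma B$ by an unbounded logarithm. Both proofs absorb the logarithm through
\cite[Lemma~2.3]{HLWW} and the refined kernel bound of Dziuba\'nski and Hejna
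\cite[Theorem~3.1]{DH}, which has an extra factor $(1+|x-y|/\sqrt t)^{-2}$.
They yield a bound for truncated operators, and further cutoff and limiting
arguments lead to existence and uniqueness.

We subtract a \emph{moving} average $g$ of $f$ at scale $r$ instead. The remainder
$b=f-g$ then has bounded mean square on every ball of radius $r$, so the reflected
balls are no different from $B$. The function $g$ is not annihilated by $\Dk$, but its
second derivatives are $O(r^{-2})$, and this suffices. Indeed, since
$\sigma_\alpha x=x-2\langle n_\alpha,x\rangle n_\alpha$, Taylor's formula turns
\eqref{e:lap} into the familiar identity
\begin{equation}\label{e:taylor}
 \Dk g(x)=\Delta g(x)+4\sum_{\alpha\in R_+}\kappa(\alpha)\int_0^1(1-\theta)\,
 (\partial_{n_\alpha}^2g)\bigl(x+\theta(\sigma_\alpha x-x)\bigr)\,d\theta.
\end{equation}
Hence $\Dk g=O(r^{-2})$, however far $x$ is from its reflections. The bounds on $b$
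and $\Dk g$ involve no cancellation, and can be expressed in a weighted $L^2$ space
$X$. De Simon's theorem applies in $X$ and replaces the separation into near and far
parts. Existence and uniqueness then reduce to elementary semigroup theory in the
same space.

Several ingredients are borrowed. From \cite{DLWY} and \cite{HLWW} we keep the
distinction between time lags below and above $r^2$, and the use of one spatial
derivative for the long lags. The normalization of $f$ by a function of time, and
the idea of deducing the growth of a solution from \eqref{e:class}, are in \cite{HLWW}.
Splitting a function at each scale into a small part and a regular part is the
$K$-method of interpolation, whose use in regularity theory goes back to Da Prato
and Grisvard \cite{DG}; see also \cite{Lu}. Families of weighted norms are a standard
tool in uniformly local spaces; see \cite{ARCD}. The results we use without proof are
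de Simon's theorem and the basic facts of Dunkl theory listed in Section~\ref{s:heat}.
No result of \cite{HLWW}, \cite{DLWY} or \cite{DH} is needed.

Section~\ref{sec:2} introduces the space $X$ and the splitting.
Theorem~\ref{t:main} is proved in Section~\ref{sec:3}. Constants $C$ depend only on
$N$, $R$, $\kappa$ and the orders of the derivatives involved.

\section{Heat kernels and weighted estimates}\label{sec:2}

\subsection{The heat kernel}\label{s:heat}

Let $\mathbf N=N+2\sum_{\alpha\in R_+}\kappa(\alpha)$ and
$(v,\varphi)=\int v\varphi\,d\mu$. The following facts are collected in
\cite[Sections~2--4]{ADH}. The measure $\mu$ is $G$-invariant, and
\begin{equation}\label{e:vol}
 \mu(B(x,sr))\leq Cs^{\mathbf N}\mu(B(x,r)),\qquad s\geq1.
\end{equation}
One has $(\Dk g,\varphi)=(g,\Dk\varphi)$ for $g\in C^\infty$ and $\varphi\in C_c^\infty$.
The Dunkl transform is unitary on $L^2(\mu)$ and is a topological automorphism of the
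Schwartz space $\mathcal S$ \cite{dJ}. It turns $\Dk$ and $P_t$ into multiplication by
$-|\xi|^2$ and $e^{-t|\xi|^2}$. The kernel $h_t(x,y)$ of $P_t$ is symmetric, solves the
Dunkl heat equation, and has $\mu$-integral one in each variable. By R\"osler's
results \cite{R1,R2},
\begin{equation}\label{e:ros}
 h_t(x,y)=c_\kappa t^{-\mathbf N/2}\int e^{-\rho^2/(4t)}\,d\nu_y(\eta),
 \qquad \rho=\bigl(|x-\eta|^2+|y|^2-|\eta|^2\bigr)^{1/2},
\end{equation}
where $c_\kappa>0$ and $\nu_y$ is a probability measure on the convex hull of the orbit $Gy$.

The next bounds are essentially those of Anker, Dziuba\'nski and Hejna
\cite[Section~4]{ADH}. We include the short proof.

\begin{lemma}\label{l:heat}
For every integer $m\geq0$ and every multi-index $\beta$,
$$
 |\partial_t^m\partial_x^\beta h_t(x,y)|
 \leq Ct^{-m-|\beta|/2}e^{-d(x,y)^2/(16t)}h_{2t}(x,y),
 \qquad h_{2t}(x,y)\leq\frac C{\mu(B(x,\sqrt t))}.
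$$
\end{lemma}

\begin{proof}
The function $\rho^2$ is affine in $\eta$ and equals $|x-\sigma y|^2$ at $\eta=\sigma y$,
so $\rho\geq d(x,y)$. Also $|\eta|\leq|y|$, so $\rho\geq|x-\eta|$ and $\rho$ is
$1$-Lipschitz in $x$. Differentiation multiplies $t^{-\mathbf N/2}e^{-\rho^2/(4t)}$ by
$t^{-m-|\beta|/2}$ times a polynomial in $(x-\eta)/\sqrt t$ and $\rho^2/t$.
This polynomial is $O(e^{\rho^2/(16t)})$, which gives the first bound.
If $|x'-x|<\sqrt t$, then $\rho(x')^2\leq2\rho(x)^2+2t$, and hence
$h_{2t}(x,y)\leq Ch_{4t}(x',y)$. Integrating over $x'\in B(x,\sqrt t)$ gives the second.
\end{proof}

\subsection{A weighted Hilbert space}\label{s:X}

Put $M=\mathbf N+3$. For a ball $B=B(c,r)$, define
$$
 \omega_B(x)=\frac1{\mu(B)}\Bigl(1+\frac{d(x,c)}r\Bigr)^{-M},\qquad
 \|v\|_B^2=\int|v|^2\omega_B\,d\mu,\qquad
 \tn F_B^2=\int_0^\infty\|F(t)\|_B^2\,dt.
$$
Then
\begin{equation}\label{e:w}
 \omega_B(x)\leq\Bigl(1+\frac{d(x,y)}r\Bigr)^M\omega_B(y),\qquad
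 \int\omega_B\,d\mu\leq C,\qquad \osc_BF\leq C\tn F_B.
\end{equation}
The first inequality comes from the triangle inequality for $d$. The second holds because
$\{d(\cdot,c)<2^jr\}=\bigcup_{\sigma\in G}\sigma(2^jB)$ has measure at most
$C2^{j\mathbf N}\mu(B)$ for $j\geq0$. The third holds because
$\omega_B\geq2^{-M}/\mu(B)$ on $B$.

Since $d(x,0)=|x|$, each $\|\cdot\|_B$ is an equivalent Hilbert norm on the single space
$$
 X=L^2\bigl(\R^N,(1+|x|)^{-M}d\mu\bigr).
$$
The embeddings $L^2(\mu)\subset X\subset L^2_{\mathrm{loc}}(\mu)$ are continuous, the first
has dense range, and $(v,\varphi)$ is continuous on $X\times\mathcal S$.
The functions $1$ and $|x|$ belong to $X$, since $M-2>\mathbf N$.

\begin{lemma}\label{l:X}
The operators $P_tv(x)=\int h_t(x,y)v(y)\,d\mu(y)$ form a strongly continuous semigroup
on $X$. Its generator $A$ has the following properties.
\begin{enumerate}
\item[(i)] Let $v,w\in X$. Then $v\in D(A)$ and $Av=w$ if and only if
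$(v,\Dk\varphi)=(w,\varphi)$ for all $\varphi\in C_c^\infty(\R^N)$.
\item[(ii)] If $v\in X$ and $t>0$, then $P_tv\in D(A)$. For $m=0,1$, the function $A^mP_tv$
is smooth, and for every $x\in\R^N$ and every ball $B$ of radius $r$,
\begin{align}
 |\nabla A^mP_tv(x)|&\leq Ct^{-m-1/2}\|v\|_{B(x,\sqrt t)},\label{e:grad}\\
 \|A^mP_tv\|_B&\leq Ct^{-m}(1+\sqrt t/r)^{M/2}\|v\|_B.\label{e:an}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{l:heat} justifies differentiation under the integral, so $P_tv$ is a smooth
solution of the heat equation. By the same lemma and the Cauchy--Schwarz inequality for
the probability measure $h_{2t}(x,\cdot)\,d\mu$,
$$
 t^{2m+|\beta|}|\partial_t^m\partial_x^\beta P_tv(x)|^2
 \leq C\int\Bigl(1+\frac{d(x,y)}{\sqrt t}\Bigr)^{-M}h_{2t}(x,y)\,|v(y)|^2\,d\mu(y).
$$
The right side is at most $C\|v\|_{B(x,\sqrt t)}^2$. Its integral against
$\omega_B(x)\,d\mu(x)$ is at most $C(1+\sqrt t/r)^M\|v\|_B^2$, because \eqref{e:w} gives
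$$
 \omega_B(x)\bigl(1+d(x,y)/\sqrt t\bigr)^{-M}\leq(1+\sqrt t/r)^M\omega_B(y).
$$
This proves \eqref{e:grad} and \eqref{e:an} with $\partial_t$ in place of $A$.
In particular, $P_t$ is bounded on $X$, uniformly for bounded $t$. The semigroup law,
strong continuity, and the identity $(P_tv,\varphi)=(v,P_t\varphi)$ for
$\varphi\in\mathcal S$ therefore extend from $L^2(\mu)$ to $X$ by density.

For $\varphi\in\mathcal S$, the Dunkl transform shows that $t\mapsto P_t\varphi$ belongs to
$C^1([0,\infty);\mathcal S)$, with derivative $\Dk P_t\varphi$. Thus
$$
 (P_tv-v,\varphi)=\int_0^t(v,\Dk P_s\varphi)\,ds.
$$
If $v\in D(A)$, differentiation at $t=0$ gives $(Av,\varphi)=(v,\Dk\varphi)$.
Conversely, if $(v,\Dk\varphi)=(w,\varphi)$ on $C_c^\infty$, then this holds on
$\mathcal S$ by density. The last display becomes $P_tv-v=\int_0^tP_sw\,ds$, so
$v\in D(A)$ and $Av=w$. This proves (i). Finally, $\Dk P_tv=\partial_tP_tv\in X$, so (i)
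gives $P_tv\in D(A)$ and $AP_tv=\partial_tP_tv$, which completes (ii).
\end{proof}

We use de Simon's theorem \cite{dS} in the following form; see also
\cite[Theorem~1.1 and Lemma~2.1]{AA}.
\emph{Let $S_t=e^{tL}$ be a strongly continuous semigroup on a Hilbert space $H$ which is
bounded analytic, that is, $S_tH\subset D(L)$ and $\|S_t\|+t\|LS_t\|\leq K$ for $t>0$.
For $F\in L^2(\R_+;H)$, the function $V(t)=\int_0^tS_\tau F(t-\tau)\,d\tau$ is locally
absolutely continuous, satisfies $V(t)\in D(L)$ and $V'=LV+F$ almost everywhere, and
$\|LV\|_{L^2(\R_+;H)}\leq C_K\|F\|_{L^2(\R_+;H)}$.}
The constant can be taken to depend only on $K$, since an orthogonal sum of such
semigroups satisfies the same hypothesis.

For $\lambda\geq0$, write
$$
 U_\lambda F(t)=\int_0^te^{-\lambda\tau}P_\tau F(t-\tau)\,d\tau.
$$

\begin{lemma}\label{l:damp}
Let $B$ have radius $r$, let $\lambda=r^{-2}$, and let $F\in L^2(\R_+;X)$.
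Then $V=U_\lambda F$ is locally absolutely continuous, $V'=(A-\lambda)V+F$ almost
everywhere, and
$$
 \tn{U_\lambda F}_B\leq Cr^2\tn F_B,\qquad \tn{AU_\lambda F}_B\leq C\tn F_B.
$$
\end{lemma}

\begin{proof}
Take $H=(X,\|\cdot\|_B)$, $S_t=e^{-\lambda t}P_t$ and $L=A-\lambda$. By \eqref{e:an},
$$
 \|S_t\|+t\|LS_t\|\leq C(1+\lambda t)(1+\sqrt{\lambda t})^{M/2}e^{-\lambda t}
 \leq Ce^{-\lambda t/2}.
$$
Young's inequality gives the first estimate. De Simon's theorem gives the equation and
$\tn{LV}_B\leq C\tn F_B$. The second estimate follows from $AV=LV+\lambda V$.
\end{proof}

\subsection{Splitting at a given scale}\label{s:split}

The BMO hypothesis enters only through the next lemma.

\begin{lemma}\label{l:split}
Let $f\in\mathbb L^2(\R_+;\mathrm{BMO}(\mu))$.
\begin{enumerate}
\item[(i)] For each $r>0$ one can write $f=b+g$, with $g$ smooth in $x$, so that
$$
 \tn b_B+r^2\tn{\Dk g}_B\leq C\|f\|_*\qquad\text{for every ball $B$ of radius $r$.}
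$$
\item[(ii)] There is a function $a=a(t)$ such that $\widetilde f=f-a\in L^2(\R_+;X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $\|\cdot\|_2$ denotes the norm of $L^2(\R_+,dt)$. Fix $\phi\in C_c^\infty(B(0,1))$
with $\phi\geq0$ and $\phi=1$ on $B(0,1/2)$, and set
$$
 k(x,y)=\frac{\phi((x-y)/r)}{\int\phi((x-z)/r)\,d\mu(z)},\qquad
 g(x,t)=\int k(x,y)f(y,t)\,d\mu(y),\qquad b=f-g.
$$
Let $Q$ be any ball of radius $r$, and let $x\in Q$. By \eqref{e:vol}, the denominator of
$k$ is comparable to $\mu(2Q)$, and its derivatives of order $j$ are $O(r^{-j}\mu(2Q))$.
Hence $|\partial_x^\beta k(x,y)|\leq Cr^{-|\beta|}\mu(2Q)^{-1}\mathbf 1_{2Q}(y)$.
Since $g-f_{2Q}=\int k\,(f-f_{2Q})\,d\mu$, the Cauchy--Schwarz inequality gives
$$
 \bigl\|\partial_x^\beta\bigl(g(x,\cdot)-f_{2Q}\bigr)\bigr\|_2
 \leq Cr^{-|\beta|}\osc_{2Q}f,\qquad x\in Q,\quad|\beta|\leq2.
$$
As $b=(f-f_{2Q})-(g-f_{2Q})$ and $Q$ is arbitrary, we obtain
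\begin{gather}
 \int_Q\|b(x,\cdot)\|_2^2\,d\mu(x)\leq C\mu(Q)\|f\|_*^2,\label{e:b}\\
 \|\partial_x^\beta g(x,\cdot)\|_2\leq Cr^{-|\beta|}\|f\|_*,
 \qquad x\in\R^N,\quad|\beta|=1,2.\label{e:g}
\end{gather}
By \eqref{e:taylor}, \eqref{e:g} and Minkowski's inequality,
$r^2\|\Dk g(x,\cdot)\|_2\leq C\|f\|_*$ for all $x$. Since $\int\omega_B\,d\mu\leq C$, this
bounds $r^2\tn{\Dk g}_B$. Next, cover $\R^N$ by balls $Q_j$ of radius $r$ with bounded
overlap. By \eqref{e:w}, the weight $\omega_B$ varies by a factor of at most $3^M$ on each
$Q_j$. Thus \eqref{e:b} gives
$$
 \tn b_B^2\leq C\|f\|_*^2\sum_j\int_{Q_j}\omega_B\,d\mu\leq C\|f\|_*^2,
$$
and (i) follows.

For (ii), take $r=1$ and $a(t)=g(0,t)$. Then $b\in L^2(\R_+;X)$ by (i), and
$\|g(x,\cdot)-a\|_2\leq C|x|\,\|f\|_*$ by \eqref{e:g}. It remains to recall that $|x|\in X$.
\end{proof}

\section{Maximal regularity, existence and uniqueness}\label{sec:3}

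\subsection{The oscillation estimate}\label{s:mr}

\begin{proposition}\label{p:mr}
Let $f\in L^2(\R_+;X)$ with $\|f\|_*<\infty$, and let $u=U_0f$. Then
$u\in W^{1,2}(0,T;X)\cap L^2(0,T;D(A))$ for every $T<\infty$, $u'=Au+f$, and
$$
 \|Au\|_*\leq C\|f\|_*.
$$
\end{proposition}

\begin{proof}
The regularity of $u$ and the equation follow from Lemma~\ref{l:damp} with $r=1$, because
$u=e^tU_1(e^{-t}f)$. Note also that in any splitting given by Lemma~\ref{l:split}(i), both
$g=f-b$ and $\Dk g$ belong to $L^2(\R_+;X)$. By Lemma~\ref{l:X}(i),
$g\in L^2(\R_+;D(A))$ and $Ag=\Dk g$.

Fix $B=B(c,r)$ and put $\lambda=r^{-2}$. Since $A$ is closed,
\begin{equation}\label{e:dec}
 Au(t)=AU_\lambda f(t)+\int_0^t(1-e^{-\lambda\tau})\,AP_\tau f(t-\tau)\,d\tau
\end{equation}
for almost every $t$; the integral converges absolutely in $X$ by \eqref{e:an}.

For the first term, split $f=b+g$ at scale $r$. Then
$AU_\lambda f=AU_\lambda b+U_\lambda\Dk g$, so \eqref{e:w} and Lemma~\ref{l:damp} give
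$$
 \osc_B(AU_\lambda f)\leq C\bigl(\tn b_B+r^2\tn{\Dk g}_B\bigr)\leq C\|f\|_*.
$$

For the second term, fix $\tau>0$ and split $f=b+g$ at scale $\sqrt\tau$ instead. Then
$AP_\tau f=AP_\tau b+P_\tau\Dk g$, where the operators act at each fixed time.
By \eqref{e:grad}, for every $x\in\R^N$,
$$
 \|\nabla AP_\tau f(x,\cdot)\|_{L^2(\R_+)}
 \leq C\tau^{-3/2}\bigl(\tn b_{B(x,\sqrt\tau)}+\tau\tn{\Dk g}_{B(x,\sqrt\tau)}\bigr)
 \leq C\tau^{-3/2}\|f\|_*.
$$
Integrating along the segments from $c$ to the points of $B$, we get
$\osc_B(AP_\tau f)\leq Cr\tau^{-3/2}\|f\|_*$. A delay in time, with extension by zero,
does not change $\osc_B$. Minkowski's inequality in \eqref{e:dec} therefore yields
$$
 \osc_B(Au)\leq C\|f\|_*\left(1+r\int_0^\infty(1-e^{-\tau/r^2})\,\tau^{-3/2}\,d\tau\right)
 =C(1+2\sqrt\pi)\|f\|_*.
$$
This bound is independent of $B$.
\end{proof}

\subsection{The Cauchy problem}\label{s:sol}

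\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $f=\widetilde f+a$ as in Lemma~\ref{l:split}(ii). Then $\|\widetilde f\|_*=\|f\|_*$,
and $a=f-\widetilde f$ is locally integrable on $[0,\infty)$. Hence $f$ and $|f|$ belong to
$L^1(0,T;X)$ for all $T$. For each $t$, the Duhamel integral thus converges absolutely for
almost every $x$ and agrees with the Bochner integral $U_0f(t)$. As $P_t1=1$,
$$
 u(t)=U_0\widetilde f(t)+\int_0^ta(s)\,ds.
$$
Proposition~\ref{p:mr} and $A1=0$ show that $u\in W^{1,1}(0,T;X)\cap L^2(0,T;D(A))$ for all
$T$, and that
$$
 u(0)=0,\qquad u'=Au+f,\qquad\|Au\|_*\leq C\|f\|_*.
$$
Pair this equation with a test function, integrate by parts in time, and use
Lemma~\ref{l:X}(i). We find that $u$ is a weak solution, and that $\Dk u=Au$ and
$\partial_tu=Au+f$ as distributions. This proves \eqref{e:class} and \eqref{e:mr}.

For uniqueness, let $w$ be the difference of two weak solutions satisfying \eqref{e:class}.
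Testing with products $\varphi(x)\chi(t)$, where $\chi\in C_c^\infty([0,\infty))$, and using
the continuity of $w$, we obtain
\begin{equation}\label{e:int}
 (w(t),\varphi)=\int_0^t(w(s),\Dk\varphi)\,ds,\qquad t\geq0,\quad\varphi\in C_c^\infty(\R^N).
\end{equation}
By Lemma~\ref{l:split}(ii), $\Dk w$ is the sum of some $q\in L^2(\R_+;X)$ and a function of
time. If $\int\varphi\,d\mu=0$, the integrand in \eqref{e:int} therefore equals
$(q(s),\varphi)$ for almost every $s$. It follows that $w(t)-\int_0^tq(s)\,ds$ is constant
in $x$. This constant is continuous in $t$, and $1\in X$, so $w\in C([0,\infty);X)$.

Put $W(t)=\int_0^tw(s)\,ds$. By \eqref{e:int} and Lemma~\ref{l:X}(i), $W(t)\in D(A)$ and
$AW=w=W'$. Hence $\frac d{ds}P_{t-s}W(s)=0$ for $0<s<t$, and $W(t)=P_tW(0)=0$.
Thus $w=0$.
\end{proof}

\end{document}
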